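**Single Ion Implantation with Electronically Counted and Cooled Highly Charged Ions**

Claude

*Autonomous unpublished manuscript*

Donor based quantum computers need exactly one atom at each of many sites, placed to within a few nanometers. In this article we derive a scheme that delivers single $^{31}$P$^{15+}$ ions without a nanoaperture and without lasers. Each ion is captured in a small Penning trap, where it is counted and cooled through its image current. Detector noise sets a lowest reachable emittance. We show that a parametric pump brings the ion within 10% of this limit almost 80 times faster than optimal feedback without a pump. We apply the result to the ion source and lens of Schenkel et al., for which several ions/s in a 50 nm spot were predicted. At 1.5 keV we calculate 35 ions/s in a spot of 3.8 nm rms using the parameters of an existing resonator, and 94 ions/s in 0.9 nm with an improved detector. Detector noise causes a miscount in fewer than one in $10^{11}$ deliveries. All results are analytic and hold within a stated linear model. No apparatus has been built.

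## 1. Introduction

The spins of phosphorus donors in silicon are candidate qubits for a large quantum computer [1]. A tool that fabricates donor arrays must control the number and position of the atoms at low impact energy, and it must be fast enough to fill many sites. Schenkel et al. [2] proposed to decelerate highly charged ions from an electron beam ion trap (EBIT), collimate them in a nanoaperture, and register each impact by its secondary electrons. They calculated several ions/s in a 50 nm spot.

Two approaches have advanced since then. Detectors built into the substrate now register impacts with a confidence of 99.85% to about 99.99% [3], but they need a prepared substrate, and each missed impact leaves an extra atom [4]. Laser cooled Paul traps count the ion before it is launched. They have reached a 5.8 nm rms spot and up to 3 ions/s for Ca$^+$ [5]. For sympathetically cooled dopants the reported values are 31 nm at 1 ion/min for Pr$^+$ and 121 nm at 2.5 ions/min for N$_2^+$ [6]. Spots below 1 nm are predicted for ions cooled to 0.2 mK [7]. Heralded sources are faster but start from laser cooled atoms [8]. Image charges have been proposed for counting ions in flight [9], which does not improve the focus.

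Here we use the image current both to count and to cool. The obstacle is speed, because ordinary resistive and feedback cooling [10, 11] are slow near their noise limit. We first derive the limits on spot size and cooling time. We then describe a cycle that overcomes them and calculate its performance.

## 2. Limits on the focusing and cooling of $^{31}$P$^{15+}$ ions

The beam in [2] carries $I_0=10^6$ ions/s within a radius $r=0.3$ mm and a divergence $r'=3$ mrad, at 17 keV per charge. We take it to be uniform. After deceleration to 0.1 keV per charge, Liouville's theorem allows at most $I_0(a/rr')^2/170$ ions/s into a disc of radius $a$, even if all angles are accepted. At a bounded current density the uniform disc has the smallest rms width per axis, $\sigma=a/2$. Any system of static lenses and apertures therefore obeys

$$I\le 4.5\ \mathrm{s^{-1}}\,(\sigma/12.5\ \mathrm{nm})^2. \qquad (1)$$

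To do better, we remove entropy from each ion.

**Trap and detector**

An ion of mass $m$ and charge $Q=15e$ in an ideal Penning trap has three independent modes: cyclotron, axial and magnetron [12]. We detect the cyclotron mode, of frequency $\omega$. The magnetron frequency is below $0.003\,\omega$ here and is neglected against $\omega$. The cyclotron motion is

$$x=(X\cos\omega t+P\sin\omega t)/\sqrt{m\omega},$$

where $Z=(X,P)$ is a slowly varying canonical pair with action $J=|Z|^2/2$. The emittance of a mode is the square root of the determinant of its covariance matrix.

Pickup plates a distance $D$ apart carry the image current $Q\dot x/D$ [10]. Its two quadratures are $gZ$, with $g=(Q/D)\sqrt{\omega/m}$. The plates belong to a resonator of capacitance $C$ and parallel resistance $R$. With $u$ the quadratures of the plate voltage and $y$ the amplifier reading, the rotating wave equations are

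$$\dot Z=AZ-\frac{g}{2\omega}(u-w),\qquad 2C\dot u+\frac uR=gZ+i_n\xi-Gy,\qquad y=u+e_n\zeta. \qquad (2)$$

The components of $\xi$ and $\zeta$ are independent Gaussian white noises of unit strength. The one-sided noise densities are $i_n$, which includes the Johnson noise of $R$, and $e_n$. There are three controls:

- $Gy$ is a feedback current, injected through a small capacitor.
- $w$ is the voltage on a separate drive electrode, referred to the pickup.
- The traceless matrix $A$ describes a quadrupole pump at $2\omega$.

Equation (2) is our model. It assumes that loop delays, crosstalk from drive to pickup, and stray field noise compared with $e_n/D$ are negligible.

We define $R_N=e_n/i_n$ and

$$\varepsilon_0=\frac{e_ni_n}{2\omega},\qquad \gamma=\frac{Q^2R_N}{2mD^2},\qquad \kappa=\frac1{2CR_N},\qquad b=\frac{R_N}{R}. \qquad (3)$$

We choose $G=1/R_N-1/R$ and $w=y+2\omega f/g$, where $f$ is the control force, and we scale the record as $Y=y/(gR_N)$. Eliminating $u$ and writing $\partial$ for $d/dt$ gives

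$$\dot Z=AZ+f+\sqrt{\varepsilon_0\gamma}\,\zeta,\qquad (1+\partial/\kappa)Y=Z+\sqrt{\varepsilon_0/\gamma}\,\big[\xi+(b+\partial/\kappa)\zeta\big]. \qquad (4)$$

At offset frequency $\Omega$, the detector noise in $Y$ has the spectral density

$$\frac{\varepsilon_0}{\gamma}\,\frac{1+b^2+\Omega^2/\kappa^2}{1+\Omega^2/\kappa^2}\le(1+b^2)\frac{\varepsilon_0}{\gamma}. \qquad (5)$$

Table 1 lists two detectors. Detector A takes its frequency, resistance, capacitance and temperature from the resonator of Latacz et al. [13]. Detector B requires a quality factor of about 17,000, compared with 1,050 in [13], and is a development target. The amplifier noise is assumed in both cases. So is $D=0.5$ mm, which is about ten times smaller than in [13].

| | A | B |
|---|---|---|
| $\omega/2\pi$ (MHz) | 28.6 | 52 |
| Magnetic field (T) | 3.9 | 7.0 |
| $R$ (MΩ) | 0.34 | 3 |
| $e_n$ (nV/√Hz) | 0.5 | 0.4 |
| $i_n$ (fA/√Hz), with Johnson part in brackets | 30 (26) | 10 (9) |
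| $\varepsilon_0/\hbar$ | 396 | 58 |
| $\gamma$ (s$^{-1}$) | 3.74 | 8.99 |
| $\kappa$ (s$^{-1}$) | $1.8\times10^6$ | $7.4\times10^5$ |
| $b$ | 0.049 | 0.013 |

Table 1: Detector parameters for $m=5.14\times10^{-26}$ kg, $D=0.5$ mm, $C=17$ pF and a temperature of 4.3 K.

**Lowest emittance and shortest cooling time**

For the bounds in this subsection we take the ideal detector, $b\to0$ and $\kappa\to\infty$, and a Gaussian initial state. The controls $A$ and $f$ may depend on the past record, linearly or not. The state conditioned on the record is then Gaussian, and its covariance $V$ obeys the Kalman–Bucy equation [14]

$$\dot V=AV+VA^T+\varepsilon_0\gamma\,\mathbb 1-(\gamma/\varepsilon_0)V^2. \qquad (6)$$

We insert this in $\partial\det V=\det V\,\mathrm{tr}(V^{-1}\dot V)$. Using $\mathrm{tr}A=0$ and the $2\times2$ identity $\det V\,\mathrm{tr}V^{-1}=\mathrm{tr}V$, we obtain

$$\partial\,(\det V-\varepsilon_0^2)=-\gamma\,\frac{\mathrm{tr}V}{\varepsilon_0}\,(\det V-\varepsilon_0^2). \qquad (7)$$

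Ruskov et al. [15] found an equation of this form for the purity of a monitored quantum oscillator. It has three consequences here.

First, a hot ion always has $\det V\ge\varepsilon_0^2$. The covariance of the delivered ions is at least the average of $V$, and $\sqrt{\det}$ is increasing and concave. No such control therefore gives an emittance below $\varepsilon_0$.

Second, cooling without a pump is slow. For $A=0$ and a very hot initial state, Eq. (6) gives $V=\varepsilon_0\coth(\gamma t)\,\mathbb 1$. Every feedback law then needs

$$t\ge1.52/\gamma \qquad (8)$$

to reach $1.1\,\varepsilon_0$. Cooling three modes in turn would limit detectors A and B to 0.8 and 2 ions/s.

Third, the limit $\varepsilon_0$ does not depend on the pump, but the rate of approach is proportional to $\mathrm{tr}V$. Stretching the distribution at constant area thus speeds up the cooling at no cost in final emittance.

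## 3. Single ion implantation with counted and cooled $^{31}$P$^{15+}$ ions

The trap is placed between the charge state filter and the deceleration lens. It is loaded repeatedly until it holds one ion. That ion is cooled in all three modes and then ejected through the lens. It lands in charge state 15+, so the secondary electron signal of [2] remains available as a check.

**Loading and counting**

We assume ideal linear matching of the beam to the trap. The two radial actions then sum to at most $rr'p_0=5.8\times10^{-26}$ J s, where $p_0$ is the momentum at 17 keV per charge. Each radial mode has radius $\sqrt{2J/m\omega}$, so the ion stays within $2\sqrt{rr'p_0/m\omega}\le0.16$ mm of the axis.

The gate admits axial actions up to $J_a=1.2\times10^{-25}$ J s. This is an amplitude of 0.6 mm at an axial frequency of 2 MHz. We read the 10 eV energy spread of [2] conservatively as a spread per charge, so that $\Delta E=150$ eV. The beam holds $I_0/\Delta E$ ions per unit area of longitudinal phase space. The captured number $N$ is therefore Poissonian with mean

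$$\mu=2\pi J_aI_0/\Delta E\approx0.03. \qquad (9)$$

The Coulomb forces between the ions cancel in the sum of their coordinates. This sum obeys Eq. (4) with the applied forces multiplied by $N$. A resonant kick that shifts each ion by $\Delta$ in $X$ thus shifts the record by $N\Delta$, whatever the initial motion.

With the pump off, we average $Y_X$ for a time $\tau/2$, kick by $\Delta$, average for $\tau$, kick by $-\Delta$, and average for $\tau/2$. Each interval follows a settling time of $10/\kappa$. From the three averages we form

$$\hat N=\big[\bar Y_2-(\bar Y_1+\bar Y_3)/2\big]/\Delta.$$

The unknown initial amplitude cancels, and so does any linear drift. The estimate is Gaussian with mean $N$. By Eq. (5), a kick of radius $\rho=\Delta/\sqrt{m\omega}$ gives an rms detector error of at most

$$\sigma_N=\frac{i_nD}{Q\omega\rho}\sqrt{\frac{2(1+b^2)}{\tau}}. \qquad (10)$$

We take $\rho=60$ μm, which keeps the ion between the plates. Then $\sigma_N=0.067$ for A with $\tau=150$ μs, and $\sigma_N=0.039$ for B with $\tau=15$ μs. Over a test of duration $t$, the force noise adds at most $N\sqrt{\varepsilon_0\gamma t}/\Delta<10^{-4}N$.

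A load is accepted if $|\hat N-1|<1/2$ and is dumped otherwise. Every $N\ne1$ lies at least 7.4 standard deviations from this window, so it is accepted with probability below $7\times10^{-14}$. Dividing by the probability $\mu e^{-\mu}=0.029$ of a good load, we find that fewer than $10^{-11}$ of the accepted loads are miscounted.

**Cooling**

We use a pump together with feedback on the amplified quadrature. Vinante and Falferi introduced this combination to deepen the squeezing of a cantilever [16], and Batista et al. have analyzed its stationary squeezing and cooling [17]. Squeezing has also been proposed to assist the cooling of muon beams and optomechanical oscillators [18], and it has been applied reversibly to a trapped ion [19]. What we add is a cycle that reaches the detector limit $\varepsilon_0$ far sooner than Eq. (8) allows, and its use as an ion source.

Let $\lambda$ be the pump rate and $s=2\lambda/\gamma$. We choose $s=1000$. Each mode passes through three steps.

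In the first step the pump is off. We average $Y$ for a time $1/\lambda$ and kick the ion by minus that average. The remaining displacement is Gaussian and independent of the initial one. By Eq. (5), its detector part has variance at most $(1+b^2)s\varepsilon_0/2$. Its force noise part has variance of order $\varepsilon_0/s$. Each quadrature therefore ends with variance below $s\varepsilon_0$.

In the second step we set $A=\mathrm{diag}(\lambda,-\lambda)$ and $f=(-2\lambda Y_X,0)$. The pump alone damps $P$, so no measurement noise is fed into it. From $\dot P=-\lambda P+\sqrt{\varepsilon_0\gamma}\,\zeta_P$ we get

$$\langle P^2\rangle\le\varepsilon_0/s+s\varepsilon_0e^{-2\lambda t}. \qquad (11)$$

We stop at $2\lambda t=\ln(25s^2)$, when $\langle P^2\rangle\le1.04\,\varepsilon_0/s$. For the other quadrature, eliminating $Y_X$ from Eq. (4) gives

$$\big[\partial^2+(\kappa-\lambda)\partial+\kappa\lambda\big]X=-2\lambda\sqrt{\varepsilon_0/\gamma}\,\big[\kappa\xi_X+\kappa(b-1/s)\zeta_X+(1-1/s)\partial\zeta_X\big].$$

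For $\kappa>6\lambda$ both characteristic roots are real and below $-\lambda$. Transients in the variance are then of relative order $s^{-2}$ at the end of the step. Unit white noise passed through $(c_1\partial+c_0)/(\partial^2+a_1\partial+a_0)$ has stationary variance $(c_1^2a_0+c_0^2)/(2a_0a_1)$. Adding the contributions of $\xi_X$ and $\zeta_X$ gives

$$\langle X^2\rangle=s\varepsilon_0\,\frac{1+(b-1/s)^2+(\lambda/\kappa)(1-1/s)^2}{1-\lambda/\kappa}. \qquad (12)$$

The fraction is 1.005 for A and 1.013 for B.

In the third step we set $f=0$ and reverse the pump, $A=\mathrm{diag}(-20\lambda,20\lambda)$, for a time $(\ln s)/(40\lambda)$. This divides $X$ by $\sqrt s$ and multiplies $P$ by $\sqrt s$. The force noise adds $\varepsilon_0\gamma(s-1)/(40\lambda)<\varepsilon_0/20$ to $\langle P^2\rangle$, and $s$ times less to $\langle X^2\rangle$. The final variances and the duration of the three steps are

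$$\langle X^2\rangle\le1.02\,\varepsilon_0,\qquad\langle P^2\rangle\le1.09\,\varepsilon_0,\qquad t_c=\frac{2+\ln(25s^2)+(\ln s)/20}{s\gamma}=\frac{0.0194}{\gamma}. \qquad (13)$$

This is 78 times faster than Eq. (8). The relaxation rate $2\lambda=s\gamma$ also equals the highest rate that Eq. (7) permits for $\mathrm{tr}V\le s\varepsilon_0$. The variance in Eq. (11) falls below $\hbar/2$, but the calculation remains valid, because the equations are linear and the emittance stays far above $\hbar/2$.

The other two modes are cooled by exchange. A quadrupole π pulse swaps the cyclotron and axial states when applied at their difference frequency. It swaps the cyclotron and magnetron states when applied at their sum frequency [20]. We apply the first step to all three modes, and then the second and third steps to each in turn. This takes four swaps. Precise control is needed only after all amplitudes have fallen to a few micrometers, where anharmonic shifts are small.

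The price of the speed is phase stability. Let $\delta$ be a detuning of the ion, $\theta_1$ an error in the direction of $f$, and $\theta_2$ an error in the axis of the reversed pump. Since $f_X\approx(\partial-\lambda)X$, these errors add to $P$, in first order, the term

$$\frac{\theta_1(\partial-\lambda)-\delta}{\partial+\lambda}X+\Big(\theta_2-\frac{\delta}{40\lambda}\Big)X,$$

referred to the start of the third step. The filter $(\partial-\lambda)/(\partial+\lambda)$ has unit gain, and $1/(\partial+\lambda)$ has gain at most $1/\lambda$. After the third step the added term has an rms value of at most $\Lambda\sqrt{1.02\,\varepsilon_0}$, where

$$\Lambda=s|\theta_1|+s|\theta_2|+2.1|\delta|/\gamma. \qquad (14)$$

We require $\Lambda\le1/3$. Phase errors of 0.1 mrad and a relative frequency error of $10^{-9}$ meet this condition. Fixed phase offsets, including those of order $20\lambda/\omega$ from counter-rotating terms, must be calibrated out.

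The largest eigenvalue of the covariance is at most its largest absolute row sum, $[1.09+1.02(\Lambda^2+\Lambda)]\,\varepsilon_0<1.55\,\varepsilon_0$. We allow a further $0.15\,\varepsilon_0$ for heating of the stored modes and for incomplete swaps. A pulse area error of 0.4%, for example, adds $0.04\,\varepsilon_0$. Below, each mode is taken to be an isotropic Gaussian of emittance $\varepsilon=1.7\,\varepsilon_0$. Any colder Gaussian state can be brought to this one by adding noise.

Allowing 60 μs per loading attempt for gating and settling, and 1 ms per ion for swaps and ejection, the mean cycle time is

$$T=\frac{2\tau+60\ \mu\mathrm s}{\mu e^{-\mu}}+3t_c+1\ \mathrm{ms}. \qquad (15)$$

This is $12.4+15.5+1=28.9$ ms for A and $3.1+6.5+1=10.6$ ms for B. If imperfect matching made $\mu$ ten times smaller, the rates would still be 7 and 27 ions/s.

**Ion optical calculations**

With equal emittance in both radial modes, the Cartesian positions and canonical momenta are uncorrelated, with $\langle x^2\rangle=2\varepsilon/m\omega$ and $\langle p_x^2\rangle=m\omega\varepsilon/2$. Round linear optics, including the exit from the magnet, preserve the emittance $\varepsilon$ of each transverse plane. We assume that transport to the final lens is linear. A waist with rms angle $\alpha$ per axis then has rms size $\varepsilon/p\alpha$, where $p=4.97\times10^{-21}$ kg m/s at the landing energy $E=1.5$ keV.

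We keep the lens of [2], which decelerates from 7 to 0.1 keV per charge and has $C_s=0.008$ m and $C_c=0.1$ m. We apply these coefficients to the landing angle and the landing energy, which is the less favorable reading of their definition. An ion with paraxial position $x_0$, angle $\boldsymbol\vartheta$ and energy error $\delta E$ lands, at defocus $z_0$, at

$$x=x_0+\big(C_s|\boldsymbol\vartheta|^2-z_0+C_c\,\delta E/E\big)\vartheta_x.$$

For Gaussian angles, $\langle|\boldsymbol\vartheta|^2\vartheta_x^2\rangle=4\alpha^4$ and $\langle|\boldsymbol\vartheta|^4\vartheta_x^2\rangle=24\alpha^6$. The best defocus is $z_0=4C_s\alpha^2$, and it gives

$$\sigma^2=(\varepsilon/p\alpha)^2+8C_s^2\alpha^6+(C_c\alpha\,\sigma_E/E)^2. \qquad (16)$$

The sum of the first two terms is smallest at $\alpha^8=\varepsilon^2/(24p^2C_s^2)$. This angle is 4.4 mrad for A and 2.7 mrad for B, and the two terms together give 3.77 nm and 0.89 nm.

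Before ejection, the axial frequency is lowered adiabatically to $\omega_z/2\pi=0.2$ MHz. The ion is launched with $E_0=1$ eV and then accelerated by static fields. Its momentum variance $m\omega_z\varepsilon$ produces an energy spread $\sqrt{2E_0\omega_z\varepsilon}\le1.1$ meV. We require a total spread $\sigma_E\le1.5$ meV, which leaves about 70 μV for the equivalent noise of the supplies. The chromatic term is then 0.44 nm for A and 0.27 nm for B. Table 2 collects the results.

| Scheme | Ion | rms spot (nm) | Ions/s |
|---|---|---|---|
| EBIT and 50 nm aperture [2], calculated | P$^{q+}$ | 12.5 | several |
| Paul trap [5], measured | Ca$^+$ | 5.8 | up to 3 |
| Paul trap [6], measured | Pr$^+$ | 31 | 0.017 |
| This work, detector A, calculated | P$^{15+}$ | **3.8** | **35** |
| This work, detector B, calculated | P$^{15+}$ | **0.93** | **94** |

Table 2: Spot size per axis and delivery rate. The measured spots include vibration and drift, and the calculated spots do not.

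At these two spot sizes Eq. (1) allows 0.42 and 0.025 ions/s. The scheme thus exceeds the limit for any static optics on the same beam by factors of about 80 and 3,700.

## 4. Conclusions

We have derived a cycle that counts a highly charged ion and cools it to near the noise limit of its detector, in a time of order $(\ln s)/(s\gamma)$ in place of $1/\gamma$. With the source and lens of [2], it gives phosphorus spots of 0.9 to 3.8 nm at 1.5 keV. The calculated rates are 10 to 30 times that of the Ca$^+$ trap source [5], and about a thousand times those reported for trapped dopants [6]. The method needs no optical transition and no detector in the substrate. The smallest spot is comparable to that predicted for laser cooled ions [7], so the advance over that proposal lies in the rate and in dispensing with a coolant ion.

These figures are predictions. They require a small trap, the stability specified by Eq. (14), and an energy stability of $10^{-6}$. The counting bound covers detector noise only, and charge exchange with residual gas adds a failure probability of order $T$ divided by the ion lifetime. Backscattering, straggling and diffusion in the wafer are unchanged and will still limit the yield of a finished array.
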